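# The q-stripe Kalmanson theorem by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çela, Deineko and Woeginger showed that the identity permutation solves the $q$-stripe travelling salesman problem on every $q$-Kalmanson matrix. We give a short, self-contained proof that needs no calculation with distances or matchings. The cost of inserting the last city into a tour depends only on the cities near it. Sorting these cities together with any one other city cannot increase that cost, and the theorem follows. The argument also avoids a gap in the original proof and shows that every optimal tour is a master tour.

## 1. The theorem

Fix integers $q\ge 1$ and $n\ge 2q+1$, and a symmetric real matrix $d$ on the cities $1,\dots,n$. A *tour* is a sequence $\tau=(\tau_1,\dots,\tau_m)$ of $m\ge 2q+1$ distinct cities, read cyclically. Its *$q$-stripe cost* is

$$c(\tau)=\sum_{p=1}^{q}\sum_{i=1}^{m} d(\tau_i,\tau_{i+p})\qquad(\text{indices mod } m).$$

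Thus $c(\tau)$ counts, once each, the pairs of cities that are at most $q$ steps apart on the tour.

The *fully crossing matching* of cities $i_1<\dots<i_{2q+2}$ pairs $i_k$ with $i_{k+q+1}$ for $k=1,\dots,q+1$. The matrix $d$ is *$q$-Kalmanson* if, on every set of $2q+2$ cities, the fully crossing matching has maximum weight among all perfect matchings.

**Theorem** (Çela, Deineko and Woeginger [1, Theorem 3.4]). *If $d$ is $q$-Kalmanson, then $\mathrm{id}=(1,2,\dots,n)$ has minimum cost among all tours of the $n$ cities.*

**Previous work.** The case $q=1$ is due to Kalmanson [4]. Deineko and Woeginger [3] proved the conclusion for every $q$ under the stronger assumption that $d$ is $1$-Kalmanson. The only proof of the general theorem that I know of in the literature is the one in [1]. It combines induction on $n$ with an exchange lemma for an auxiliary optimization problem involving crossing matchings. The theorem can also be deduced from [3] and a structure theorem of Crespo Ruiz and Santos [2], as explained in Section 3.

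**What is new.** The contribution is the proof in Section 2. It keeps two ideas from [1]: induction by deleting city $n$, and breaking ties among minimizers. It replaces the auxiliary problem, the exchange lemma and all the accompanying algebra by one sorting step. It uses no outside result.

## 2. The proof

We first record what the definitions say about the two smallest sizes.

**(A)** *All tours of a given set of $2q+1$ cities have the same cost.* Indeed, each of them counts every pair.

**(B)** *Among the tours of a given set of $2q+2$ cities, the increasing tour is cheapest.* Indeed, such a tour counts every pair except the perfect matching of opposite cities. For the increasing tour this is the fully crossing matching, which is heaviest.

**Proof of the theorem.** We use induction on $n$. The case $n=2q+1$ is (A), so let $n\ge 2q+2$. Rotating a tour does not change its cost, so we write tours through city $n$ with $n$ last. For such a tour $\tau$ with at least $2q+2$ cities, let $\tau-n$ be the tour with $n$ deleted, and put

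$$\Delta(\tau)=c(\tau)-c(\tau-n).$$

The matrix on $1,\dots,n-1$ is again $q$-Kalmanson. By induction, $\mathrm{id}$ therefore minimizes $c(\tau-n)$ over the tours $\tau$ of all $n$ cities. It remains to show that it also minimizes $\Delta$ over these tours.

Deleting $n$ loses the counted pairs that contain $n$, and gains the pairs that were $q+1$ steps apart across $n$. All cities in these pairs lie within $q$ steps of $n$. Hence, whatever the length of $\tau$, the value $\Delta(\tau)$ depends only on the first $q$ and the last $q+1$ entries of $\tau$, taken in order. Call these entries the *window* of $\tau$.

Among the tours of all $n$ cities that minimize $\Delta$, let $\tau$ be the lexicographically first. For any position $j$ outside the window, that is, $q<j<n-q$, the tour

$$\rho=(\tau_1,\dots,\tau_q,\ \tau_j,\ \tau_{n-q},\dots,\tau_n)$$

has $2q+2$ cities and the same window as $\tau$. Sort these $2q+2$ entries within the positions they occupy. This turns $\rho$ into the increasing tour $\rho'$, and $\tau$ into a tour $\tau'$ with the same window as $\rho'$. City $n$ stays last. We have $c(\rho')\le c(\rho)$ by (B) and $c(\rho'-n)=c(\rho-n)$ by (A), so

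$$\Delta(\tau')=\Delta(\rho')\le\Delta(\rho)=\Delta(\tau).$$

If the sorting moved anything, $\tau'$ would be a lexicographically earlier minimizer. So $\rho$ is increasing for every $j$ outside the window, and there is at least one such $j$. Therefore $\tau$ begins with $1,\dots,q$ and ends with $n-q,\dots,n$. This is the window of $\mathrm{id}$, so $\mathrm{id}$ minimizes $\Delta$ too. ∎

**Illustration.** Take $q=2$ and $n=8$, and put bars around the entries outside the window. Sorting with $j=3$ and then with $j=4$ gives

$$(5,2\mid 7,1,4\mid 6,3,8)\ \to\ (2,3\mid 5,1,4\mid 6,7,8)\ \to\ (1,2\mid 5,3,4\mid 6,7,8).$$

Neither step increases $\Delta$, and the last tour has the window of the identity. The effect of these steps on the total cost $c$ plays no role in the proof.

## 3. Comparison with other proofs

Nothing in this section is needed for the proof above. Statements about [1] refer to its arXiv version.

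**The original proof.** For a city $x$ and a set $Y$ of $2q$ other cities, [1] defines

$$f_x(Y)=\sum_{y\in Y}d(x,y)-\mathrm{CrossMatch}(Y),$$

where $\mathrm{CrossMatch}(Y)$ is the weight of the matching that pairs opposite cities in the increasing cyclic order on $Y$. Lemma 3.3 of [1] finds a minimizer of $f_x$. Its proof proceeds as follows:

1. Choose a minimizer that overlaps a target set as much as possible, and add $x$ and a missing target city.
2. Locate the partner of $x$ in the crossing matching of the enlarged set.
3. Relate the crossing matchings of three different sets by an inequality and an identity.
4. Combine these in a chain of estimates on $f_x$.

The lemma is then translated back to tours and added to the induction hypothesis.

The proof in Section 2 never leaves the setting of tours. By (B), the hypothesis is the case $n=2q+2$ of the theorem. By (A), it is also the case $n=2q+2$ of the assertion about $\Delta$. Since $\Delta$ sees only the window, that case can be applied as it stands inside any longer tour. Matchings appear only in the translation (B), and no sum of distances is ever rearranged.

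**A gap that the new proof avoids.** The last step in [1] treats $f_n(Y)$ as the insertion cost $\Delta(\pi)$, where $Y$ consists of the $2q$ cities around $n$ on an optimal tour $\pi$. However, the pairs gained by deleting $n$ cross in the order of $\pi$. They need not cross in the order of the city labels. For $q\ge2$ the two quantities can therefore differ, and in the wrong direction.

For example, take $q=2$ and $n=6$, and let all distances between distinct cities be $1$, except $d(2,4)=0$. This matrix is $2$-Kalmanson, and $\pi=(1,2,5,4,3,6)$ is optimal, with cost $11$. Here $c(\pi-6)=9$, so $\Delta(\pi)=2$. But $Y=\{1,2,3,4\}$ and

$$f_6(Y)=4-d(1,3)-d(2,4)=3.$$

Adding the two inequalities in [1] gives only $c(\mathrm{id})\le 12$, where $c(\mathrm{id})\le 11$ is required.

The gap can be repaired within the framework of [1] by one more exchange step. In Section 2 it does not arise, because we minimize the true insertion cost over ordered windows.

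**A polyhedral route.** The cone of $q$-Kalmanson matrices appears in [2] as a Gröbner cone of a Pfaffian ideal. Crespo Ruiz and Santos determine its generators for $n\ge 2q+3$. Their description shows that every $q$-Kalmanson matrix arises from a $1$-Kalmanson matrix by lowering some entries $d(i,j)$ with $i$ and $j$ at cyclic distance at most $q$. The identity tour counts all these pairs, so for such $n$ the theorem follows from [3]. This deduction is short, but it rests on both the description of the cone and the theorem of [3]. Section 2 needs neither.

## 4. A by-product

Define the *excess* $e(\tau)$ of a tour as its cost minus the cost of the increasing tour of the same cities. A tour is a *master tour* if its restriction to every set of at least $2q+1$ cities is optimal for that set. Theorem 4.1 of [1] shows that the identity is a master tour for a $q$-Kalmanson matrix. The proof above gives more.

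**Corollary.** *Let $d$ be $q$-Kalmanson. Deleting a city from a tour with at least $2q+2$ cities never increases its excess. In particular, every optimal tour of the $n$ cities is a master tour.*

**Proof.** The $q$-Kalmanson property passes to subsets of the cities. Both this property and the cost of an increasing tour depend only on the cyclic order of the labels. So we may assume that the tour $\tau$ visits all of $1,\dots,n$ and that the deleted city is $n$. By Section 2,

$$e(\tau)-e(\tau-n)=\Delta(\tau)-\Delta(\mathrm{id})\ge 0.$$

By the theorem, excess is always nonnegative, and it is zero exactly for optimal tours. Hence every restriction of an optimal tour has excess zero and is optimal. ∎
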